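\documentclass[DIV=12,numbers=enddot,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newenvironment{numpar}[1]{\begin{para}\textbf{#1}}{\end{para}}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}\newcommand{\E}{\mathbb E}
\newcommand{\Ee}{\mathcal E}\newcommand{\Oo}{\mathcal O}
\newcommand{\ku}{\mathrm{ku}}\newcommand{\THH}{\mathrm{THH}}\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}\newcommand{\Map}{\mathrm{Map}}\newcommand{\can}{\mathrm{can}}
\newcommand{\fil}{\mathrm{fil}}\newcommand{\gr}{\mathrm{gr}}\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dR}{\mathrm{dR}}\newcommand{\hdR}{\widehat{\mathrm{dR}}}
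\newcommand{\qdR}{q\text{-}\mathrm{dR}}\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\qp}{[\![q-1]\!]}\newcommand{\ov}{\overline}
\title{$q$-de Rham cohomology, the image of $J$, and the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract. --- }Let $R$ be a quasi-syntomic ring. Wagner has identified the graded pieces of the even filtration on $\TC^-(\ku_R/\ku)$ with a completed $q$-Hodge filtration on the $q$-de Rham complex of $R$, provided that $2\in R^\times$ and that $\ku_R$ comes from a spherical $\E_2$-lift of $R$. We remove the condition on $2$, and we show that an $\E_2$-lift to the image of $J$ suffices. We also show that an $\E_2$-lift to $\ku$ does not suffice. The main new ingredient is that, after a flat base change, the Tate-valued Frobenius of the image of $J$ factors through $\Z$.
\end{abstract}

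\tableofcontents

\section{Introduction}

The even filtration on $\mathrm{HC}^-(R)$ has the completed Hodge filtration on derived de Rham cohomology as its associated graded \cite{Ant,HRW}. Working over $\ku$ instead of $\Z$ deforms this to $q$-de Rham cohomology, but only for suitable lifts of $R$ to $\ku$. This paper is about which lifts are suitable.

\subsection{$q$-Hodge filtrations from lifts to the image of $J$}

Call a ring $R$ \emph{quasi-syntomic} if $L_{R/\Z}$ has Tor-amplitude in $[0,1]$ and $R$ has bounded $p^\infty$-torsion for every $p$. A \emph{$q$-Hodge filtration} \cite[Definition 3.2]{W2} is a filtration on the derived $q$-de Rham complex $\qdR_R$ which is a $(q-1)$-complete module over the filtered ring $(q-1)^\star\Z\qp$. It comes with three compatible identifications, which extend the standard ones on $\qdR_R$:
\begin{enumerate}
\item Modulo $q-1$, placed in filtration degree $1$, it is $\fil^\star_\Hdg\dR_R$.
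\item Its $(q-1)$-completed rationalisation is the combined Hodge and $(q-1)$-adic filtration on $(\dR_R\otimes\Q)\qp$.
\item For each prime $p$, the same holds if one $p$-completes before rationalising.
\end{enumerate}

\begin{thm}[{Wagner \cite[Theorems 1.2 and 4.27]{W1}}]\label{thm:W}
Let $R$ be quasi-syntomic with $2\in R^\times$, and let $\Sph_R$ be a connective $\E_2$-ring with $\Sph_R\otimes\Z\simeq R$. Then $\Sigma^{-2*}\gr^*_{\ev,hS^1}\TC^-(\ku\otimes\Sph_R/\ku)$ is the completion of a $q$-Hodge filtration on $\qdR_R$.
\end{thm}

Three questions are left open in \cite[1.10 and 1.11]{W1}. The condition on $2$ is expected to be unnecessary, a lift to the image of $J$ is expected to be enough, and an $\E_2$-lift to $\ku$ is expected not to be enough. We confirm all three expectations. Let $j$ be the connective image of $J$ spectrum (see \ref{par:j}), so that there are $\E_\infty$-maps $\Sph\to j\to\ku\to\Z$.

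\begin{thm}[see Theorem \ref{thm:global}]\label{thm:A}
Let $R$ be any quasi-syntomic ring and let $j_R$ be a connective $\E_2$-$j$-algebra with $j_R\otimes_j\Z\simeq R$. Put $\ku_R:=j_R\otimes_j\ku$. Then $\qdR_R$ carries a $q$-Hodge filtration whose completion satisfies
\[
\fil^\star_{q\text{-}\Hdg}\,q\text{-}\hdR_R\simeq\Sigma^{-2*}\gr^*_{\ev,hS^1}\TC^-(\ku_R/\ku)\,.
\]
\end{thm}

Taking $j_R=j\otimes\Sph_R$ gives Theorem \ref{thm:W} without the condition on $2$. The variant in \cite{W1} that allows $p=2$ needs $R$ to be $2$-torsion free and to have a liftable semiperfect cover. So, for example, the case $R=\Z/32$, which has a spherical $\E_2$-lift by \cite{Bur}, is new. By \cite[Theorem 3.11]{W2}, every $R$ as in Theorem \ref{thm:A} also acquires a Habiro--Hodge complex.

\begin{thm}[see Theorem \ref{thm:counter}]\label{thm:B}
The ring $R=\Q[x]/(x^2)$ has a lift to a connective $\E_2$-$\ku$-algebra for which the conclusion of Theorem \ref{thm:A} is false.
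\end{thm}

Theorem \ref{thm:A} rests on the following statement about the Tate-valued Frobenius $N\colon\ku\to\ku^{tC_p}$. On $\ku$ itself this map sends the Bott element $\beta$ to $p\beta$.

\begin{thm}[see Proposition \ref{prop:lift} and Theorem \ref{thm:frob}]\label{thm:C}
For every prime $p$, the composite
\[
j\longrightarrow\ku\overset{N}{\longrightarrow}\ku^{tC_p}\longrightarrow\bigl(\ku^{tC_p}\otimes_{\Sph[q]}\Sph[q^{1/p^\infty}]\bigr)^\wedge_p
\]
factors through $\Z$ as a map of $\E_\infty$-rings. Moreover, $\ku^{tC_2}$ is an $\E_\infty$-$\Z_2$-algebra.
\end{thm}

\begin{numpar}{Relation to earlier work.}
The idea of building the comparison map from the cyclotomic Frobenius is due to Devalapurkar and Wagner, following a calculation of Raksit; see \cite[\S1.1]{W1}. From \cite{W1} we also take the even resolutions, the rigidity argument on divided power envelopes, and the use of Adams operations for the rational comparison, which is credited there to Scholze.

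The proof in \cite{W1} uses two results that are only available for odd $p$. These are Devalapurkar's $\E_\infty$-equivalence $\THH(\Z_p[\zeta_p]/\Sph\qp)\simeq\tau_{\geq0}\ku^{tC_p}$ \cite[Theorem 6.4.1]{Dev}, and the equivalence $\THH(\Z_p)\simeq\tau_{\geq0}j^{tC_p}$ of Devalapurkar--Raksit \cite{DR}. We use the second one for odd $p$ and give a descent argument for $p=2$. For lifts to $j$, it is suggested in \cite[1.11]{W1} that a height $2$ analogue of \cite{DR} should be used. We need no such input. Instead we use that the residual circle action on $\ku^{tC_p}$ becomes trivial on the $p$-fold cover of the circle.

Our treatment of the reduction modulo $q-1$ is related to the noncommutative crystalline--de Rham comparisons of \cite[\S5]{DR} and \cite[\S6]{Mao}. The latter includes $p=2$.
\end{numpar}

\begin{numpar}{What is not proved here.}
We work over $\Z$, and we construct filtered modules only. We do not treat the relative, multiplicative, $\E_1$- or genuine equivariant variants in \cite{W1}. We also do not prove Devalapurkar's equivalence for $p=2$, which was conjectured by Lurie and Nikolaus. That would require our map $\Z_2\to\ku^{tC_2}$ to be $\Sph[q]$-linear, and we obtain this only after adjoining roots of $q$.
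\end{numpar}

\subsection{Organisation of this paper}

In \S\ref{sec:frob} we prove Theorem \ref{thm:C}. In \S\ref{sec:even} we describe the even filtration in a form whose functoriality is evident. Theorem \ref{thm:A} is proved in \S\ref{sec:comp} and Theorem \ref{thm:B} in \S\ref{sec:counter}.

\begin{numpar}{Notation and conventions.}
A spectrum is \emph{even} if its odd homotopy groups vanish, and \emph{static} if it is concentrated in degree $0$. We write $\pi_*\ku^{hS^1}=\Z[\beta][\![t]\!]$, where $1+\beta t$ is the standard character. We identify this graded ring with the filtered ring $(q-1)^\star\Z\qp$. Thus $\beta$ is $q-1$ in filtration degree $1$, and $t$ is the transition map. For a $\ku$-module $M$ we put $\ov M:=M\otimes_\ku\Z=M/\beta$. For a filtered complex $H$, we write $H\qp$ for its $\beta$-completed base change to $(q-1)^\star\Z\qp$.
\end{numpar}

\begin{numpar}{The image of $J$.}\label{par:j}
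Let $j_p$ be the pullback of
\[
\tau_{\geq0}\Sph_{K(1)}\longrightarrow\tau_{[0,1]}\Sph_{K(1)}\longleftarrow\tau_{\leq1}\Sph_p\,.
\]
For odd $p$ this is $\tau_{\geq0}\Sph_{K(1)}$. For $p=2$ it omits the extra classes of $\Sph_{K(1)}$ in degrees $0$ and $1$. Let $j$ be obtained by gluing $\prod_pj_p$ with $\Q$. Then $\pi_0j=\Z$ and $j\otimes\Q=\Q$. We write $\varepsilon\colon j\to\Z$ for the truncation.

Let $E$ be a connective $p$-complete $\E_\infty$-ring such that $E\to L_{K(1)}E$ is an isomorphism on $\pi_n$ for $n\geq2$. Then $\Map(j_p,E)$ is contractible. Indeed, $E$ is the pullback of $\tau_{\geq0}L_{K(1)}E$ and $\tau_{\leq1}E$ over $\tau_{[0,1]}L_{K(1)}E$, and the unit $\Sph_p\to j_p$ is both a $K(1)$-equivalence and an equivalence on $\tau_{\leq1}$. In particular there is a unique $\E_\infty$-map $j\to\ku$, and the Adams operations on $\ku_p^\wedge$ are $j$-linear.
\end{numpar}

\section{The Frobenius on the image of $J$}\label{sec:frob}

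Fix a prime $p$. In this section everything is implicitly $p$-completed, and \emph{ring} means $\E_\infty$-ring. We write $Y^t:=Y^{tC_p}$ and $Y':=\tau_{\geq0}Y^t$.

Fix an integer $r_p>1$ that topologically generates $\Z_p^\times$ if $p$ is odd, and put $r_2:=5$. Let $\gamma$ be the Adams operation $\psi^{r_p}$ on $\ku$. All constructions in this section are carried out in rings with an action of $\gamma^{\Z}$. This action is trivial on $j$, $\Z_p$ and $\THH(\Z_p)$. The word \emph{equivariant} alone refers to the circle, or to the group $G$ below.

\subsection{Two Frobenii}

\begin{numpar}{The Tate-valued Frobenius.}\label{par:N}
Let $G=S^1$. If $p=2$ we also allow $G=O(2)$, with reflection $\sigma$. We identify $G/C_p$ with $G$ by $z\mapsto z^p$ and $\sigma\mapsto\sigma$. If $Y$ is a ring with $G$-action, then $Y^t$ has a residual action of $G/C_p\cong G$.

Let $p^*Y^t$ denote $Y^t$ with this action pulled back along $G\to G/C_p$. Since $C_p$ is central, $G$ acts on $Y$ through automorphisms of $C_p$-objects, and $p^*Y^t$ carries the action induced by functoriality of $(-)^t$. In particular:
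\begin{equation}\label{eq:triv}
\text{If $G$ acts trivially on $Y$, then $G$ acts trivially on $p^*Y^t$.}
\end{equation}
The actions of $\sigma$ on $Y^t$ and on $p^*Y^t$ are the same. We call a map between objects with trivial action \emph{constant} if it comes from a non-equivariant map. We call an action or a map \emph{inflated} if it is pulled back from $G/S^1$. For $G=S^1$, inflated maps are just constant maps.

The Tate diagonal and the multiplication define a ring map $N_Y\colon Y\to(Y^{\otimes C_p})^t\to Y^t$, which is natural in rings with $C_p$-action \cite[\S IV.1]{NS}. By naturality it is an equivariant map $Y\to p^*Y^t$, and it is constant if $G$ acts trivially on $Y$.
\end{numpar}

\begin{numpar}{Cyclotomic rings.}\label{par:cyc}
A \emph{cyclotomic ring} is a connective ring $Y$ with $S^1$-action and an equivariant map $\varphi\colon Y\to Y'$. Then $Y'$ is cyclotomic via $\varphi'$, and $\varphi$ is a cyclotomic map. A connective ring $A$ with trivial action is cyclotomic via $\can\colon A\to A'$, and cyclotomic maps $A\to Y$ are the same as ring maps $A\to\TC(Y)$.

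For a connective ring $A$, the ring $\THH(A)$ is the free ring with $S^1$-action on $A$. Hence its $S^1$-coinvariants, formed in rings, are $A$. Its cyclotomic Frobenius is the equivariant extension of $N_{\THH(A)}|_A$ \cite[\S IV.2]{NS}. It follows that
\begin{equation}\label{eq:E}
\Map_{\mathrm{cyc}}(\THH(A),Y)\simeq\Map(A,E(Y))\,,\qquad E(Y):=\tau_{\geq0}\operatorname{eq}(\varphi,N_Y\colon Y\rightrightarrows Y')\,.
\end{equation}
By \cite[\S IV.4]{NS}, we have $\Z_p'\simeq\THH(\F_p)$ as cyclotomic rings, and $\Z_p\to\Z_p'$ is an equivalence on $(-)^t$ and on $\pi_0(-)^{hS^1}$.
\end{numpar}

\begin{numpar}{The tower of shifts of $\ku$.}
Let $\Sph_q:=\Sph[q^{\Z_{(p)}}]$, with trivial circle action and with $\gamma(q)=q^{r_p}$. Make it cyclotomic via $\can\circ[p]$, where $[p]$ sends $q$ to $q^p$. This map agrees with $N_{\Sph_q}$ by \cite[Lemma IV.3.1]{NS}.

The Snaith map $\Sph[K(\Z_p,2)]\to\ku$ and the characters of $S^1$ give a map $\Sph_q\to\ku^{hS^1}$, that is, an equivariant map $a_0\colon\Sph_q\to\ku$. It is cyclotomic, because the standard character of $S^1/C_p$ pulls back to the $p$-th power of the standard character of $S^1$. Put
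\[
T_0:=\ku\,,\qquad T_{n+1}:=T_n'\,,\qquad a_{n+1}:=a_n'\circ\can\,,\qquad T_\infty:=\operatorname*{colim}_\varphi T_n\,.
\]
Each $a_n$ is cyclotomic, which says that $\varphi\circ a_n\simeq a_{n+1}\circ[p]$. Write $q_n:=a_n(q)$. We regard $T_n$, for $n\geq1$, as an $\Sph_q$-algebra via $a_1$. Thus $q=q_1$ is the usual generator in $\pi_0T_1^{hS^1}=\pi_0\ku^{tS^1}=\Z_p\qp$. Finally, let $\Oo_n:=\Z_p[\zeta_{p^n}]$ for $1\leq n\leq\infty$.
\end{numpar}

\begin{lem}\label{lem:tower}
\begin{enumerate}
\item For $1\leq n\leq\infty$ we have $\pi_*T_n=\Oo_n[u]$, where $\beta=(\zeta_p-1)u$. The class $q_n$ maps to $\zeta_{p^n}$, and $T_\infty\simeq T_1\otimes_{\Sph_q}\Sph[q^\Q]$.
\item The map $\varphi\colon T_\infty\to T_\infty'$ is an equivalence. The map $\varphi^{-1}N$ acts on $\pi_{2k}T_\infty$ as multiplication by $p^k$.
\item We have $E(T_\infty)\simeq\Oo_\infty$, and the resulting cyclotomic map $\THH(\Oo_\infty)\to T_\infty$ is an equivalence.
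\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $T_n$ is even with $\pi_0T_n^{hS^1}=\Z_p[\![q_n-1]\!]$. This holds for $n=0$. The orientation $t$ of $\ku$ satisfies $\beta t=q_0-1$ and $[p](t)=\Phi_p(q_0)t$, and $q_0=q_n^{p^n}$. Hence
\[
\pi_*T_n^t=\Z_p[\![q_n-1]\!][t^{\pm1}]/\Phi_p(q_n^{p^n})=\Oo_{n+1}[t^{\pm1}]\,,\qquad\beta=(\zeta_p-1)t^{-1}\,.
\]
Moreover, $(T_n^t)^{hS^1}\simeq T_n^{tS^1}$ by \cite[Lemma II.4.2]{NS}. So $\pi_0T_{n+1}^{hS^1}=\pi_0T_n^{hS^1}$, with $q_{n+1}$ corresponding to $q_n$. This completes the induction. Since $\varphi(q_n)=q_{n+1}^p$ and $\varphi(\beta)=\beta$, the description of $T_\infty$ follows on homotopy groups.

(b) By (a), $\pi_0T_\infty^{hS^1}=A_\infty:=\Z_p[q^{1/p^\infty}]^\wedge_{(p,q-1)}$. On $\pi_0$, the map $\varphi$ is the isomorphism $A_\infty/\Phi_p(q)\to A_\infty/\Phi_p(q^p)$ sending $q^a$ to $q^{pa}$. It also preserves $\beta$, so it is an equivalence.

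We have $N=\varphi$ on each $q_n$, hence on $\pi_0$. For a line bundle $L$, the cyclic permutation of $L^{\otimes p}$ is the identity, so $N_\ku(L)=L^p$. Applying this to $L=1+\beta$ on $S^2$ gives $N(\beta)=p\beta$. As $\pi_*T_\infty$ is torsion free, $\varphi^{-1}N(u)=pu$.

(c) By (b), $1-\varphi^{-1}N$ is zero on $\pi_0$ and invertible on higher homotopy groups. Hence $E(T_\infty)\simeq\Oo_\infty$. The map $\ku\to\Z_p$ induces a cyclotomic map $T_\infty\to\Z_p'$. It is surjective on homotopy groups, so $E(\Z_p')\simeq\F_p$ in the same way. By \eqref{eq:E}, the map $\THH(\Oo_\infty)\to T_\infty$ therefore lies over the equivalence $\THH(\F_p)\simeq\Z_p'$.

Now $\pi_*\THH(\Oo_\infty)$ is polynomial over $\Oo_\infty$ on a class of degree $2$, and this class maps to a generator for $\F_p$ \cite[\S6.1]{BMS}. Since $\Oo_\infty$ is local, it maps to a generator of $\pi_2T_\infty$.
\end{proof}

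For odd $p$, the existence and uniqueness of the first map below is \cite[Proposition 1.3.2]{DR}.

\begin{lem}\label{lem:K}
The spaces of cyclotomic maps $j\to\THH(\Z_p)$ and $j\to T_\infty$ are contractible.
\end{lem}

\begin{proof}
Let $V$ be $\Z_p$ or the uncompleted ring $\bigcup_n\Z_p[\zeta_{p^n}]$, and let $L$ be its fraction field. By \ref{par:j} and Lemma \ref{lem:tower}(c), it suffices to show that $\tau_{\geq0}\TC(V)$ agrees with its $K(1)$-localisation in degrees $\geq2$.

As $V$ is henselian local with residue field $\F_p$, we have $\tau_{\geq0}\TC(V)\simeq K(V;\Z_p)$ by \cite[Theorem A]{CMM}. The fibre of $K(V;\Z_p)\to K(L;\Z_p)$ is $\Z_p$ in the first case. In the second case it is the $p$-completed colimit of $\Z_p$ along the ramification indices, which is $0$. Finally, $L$ has $p$-cohomological dimension at most $2$. So $K(L;\Z_p)\to L_{K(1)}K(L)$ is an isomorphism in degrees $\geq2$ by the Lichtenbaum--Quillen theorem \cite[Theorem 1.2]{CM}.
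\end{proof}

\subsection{The Frobenius modulo $\beta$}

\begin{lem}\label{lem:modbeta}
Let $C$ be an abelian group and let $\Oo\to\F_p[C]$ be a surjection of static rings, with trivial $G$-actions. Put
\[
D:=\Oo\times_{\F_p[C]}\Z_p[C]\,,\qquad Y:=\Oo\times_{\F_p[C]}(\Z_p'\otimes\Sph[C])\,.
\]
\begin{enumerate}
\item The map $D^t\to Y^t$ is an equivalence. By \eqref{eq:triv}, this trivialises the action on $p^*Y^t$.
\item The map $N_Y$ factors equivariantly as $Y\to\pi_0Y=\Oo\xrightarrow{g}p^*Y^t$, where $g$ is inflated.
\end{enumerate}
These data are natural in $C$ and $\Oo$.
\end{lem}

\begin{proof}
(a) It suffices to treat $\Z_p[C]\to\Z_p'\otimes\Sph[C]$. This is a map of connective even $\Z$-algebras, and it is an isomorphism on $\pi_0(-)^{hS^1}$ by \ref{par:cyc}. So it is an equivalence on $(-)^{tS^1}$, and hence on $(-)^t=(-)^{tS^1}/p$.

(b) Inflation has a left adjoint, given by $S^1$-coinvariants, and this takes $\Z_p'\simeq\THH(\F_p)$ to $\F_p$. So an equivariant map from $\Z_p'$ to an inflated ring factors through $\F_p$ by an inflated map, and the space of such factorisations is contractible.

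We apply this to the restriction of $N$ to $\Z_p'$, with the two targets $p^*(\Z_p'\otimes\Sph[C])^t$ and $p^*\F_p[C]^t$. The restriction of $N$ to $\Sph[C]$ is constant by naturality. Since $\Z_p'\otimes\Sph[C]$ is a coproduct, its Frobenius factors through an inflated map
\[
g_1\colon\F_p[C]\longrightarrow p^*(\Z_p'\otimes\Sph[C])^t\,.
\]
By uniqueness, the projection of this factorisation to $\F_p[C]^t$ is the tautological one through $N_{\F_p[C]}$. Hence $g_1$ and $N_\Oo$ glue to the required map $g$.
\end{proof}

\begin{numpar}{Two instances.}\label{par:instances}
We have $\pi_*\ov T_1=\Oo_1[u]/((\zeta_p-1)u)$. So the truncation map and the map $\ku'\to\Z_p'$ induce an equivalence
\[
\ov T_1\simeq\Oo_1\times_{\F_p}\Z_p'\,.
\]
It is $O(2)$-equivariant if $p=2$. The equivariant map $\Sph_q\to\ku\to\Z_p$ is given by $q\mapsto1$, because $\tau_{\geq0}\Z_p^{hS^1}$ is static. The same is then true of $\Sph_q\to T_1\to\Z_p'$. Base change along $\Sph_q\to\Sph[q^\Q]$ gives
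\[
\ov T_\infty\simeq\Oo_\infty\times_{\F_p[C]}(\Z_p'\otimes\Sph[C])\,,\qquad C:=\Q/\Z_{(p)}\,.
\]
Thus Lemma \ref{lem:modbeta} applies to $\ov T_1$ and to $\ov T_\infty$. In both cases the unit $e\colon\Z_p\to Y$ factors through $D$. Hence $e^t\colon p^*\Z_p^t\to p^*Y^t$ is a constant map.
\end{numpar}

\subsection{Descent at the prime $2$}

\begin{prop}\label{prop:lift}
For every $p$ there is a $\gamma$-invariant cyclotomic map $\THH(\Z_p)\to T_1$.
\end{prop}

\begin{proof}
For odd $p$, there is an equivalence of cyclotomic rings $\THH(\Z_p)\simeq j'$ by \cite[Theorem 0.1.4]{DR}. We compose it with $j'\to\ku'$.

Let $p=2$. We will construct a $\gamma$-equivariant ring endomorphism $N_0$ of $T_1$ with $\varphi\circ N_0\simeq N_{T_1}$. By Lemma \ref{lem:tower}, $N_0$ then acts on $\pi_{2k}$ by $2^k$. So $\tau_{\geq0}\operatorname{eq}(\mathrm{id},N_0)\simeq\Z_2$. This ring maps to $E(T_1)$, and \eqref{eq:E} finishes the proof.

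Take $G=O(2)$, and let $\Z$ act through $\sigma$. Suppose given a $\Z$-equivariant ring map $U\to U_0$ and a trivialisation of the action on $U_0$. Put
\[
V(U\to U_0):=U^{h\Z}\times_{U_0^{h\Z}}U_0\,.
\]
As a spectrum, this is the fibre of a lift $U\to\operatorname{fib}(U\to U_0)$ of $\sigma-1$. By \eqref{eq:triv}, $\sigma$ acts trivially on $\ku^t$, on $T_1$ and on $\Z_2^t$. By \ref{par:instances}, it acts trivially on $\ov T_1^{\,t}$, compatibly with $e^t$. So $\ku\to T_1$ induces a ring map
\begin{equation}\label{eq:V}
V(\ku^t\to\Z_2^t)\longrightarrow V(T_1^t\to\ov T_1^{\,t})\,.
\end{equation}

We claim that \eqref{eq:V} is an equivalence. Let $M$ be the cofibre of $\ku^t\to T_1^t$. By Lemma \ref{lem:tower}, $\pi_*M=i\cdot\Z_2[u^{\pm1}]$, where $i=\zeta_4$ is the image of $q\in\pi_0\ku^{tS^1}$. The reflection inverts $q$ and fixes $u$, so $\sigma-1$ acts on $\pi_*M$ by $-2$. The cofibre of \eqref{eq:V} is the fibre of a lift of $\sigma-1$ along $\beta\colon\Sigma^2M\to M$. Since $\beta=-2u$, this last map is injective on homotopy groups with image $2\pi_*M$. So the lift is an equivalence, which proves the claim.

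Next, $N_{T_1}$ is $\sigma$-equivariant, and so it defines a map $T_1\to(T_1^t)^{h\Z}$. By Lemma \ref{lem:modbeta}(b), its composite with $T_1^t\to\ov T_1^{\,t}$ is equivariantly homotopic to
\[
T_1\longrightarrow\Z_2\overset{g}{\longrightarrow}\ov T_1^{\,t}\,.
\]
The first arrow is $\sigma$-equivariantly constant, as its target is static. For the second, note that $e$ is a section of the truncation $\ov T_1\to\Z_2$. This gives equivariant homotopies
\[
g\simeq N_{\ov T_1}\circ e\simeq e^t\circ N_{\Z_2}\,,
\]
and the last map is constant. Therefore $N_{T_1}$ lifts to the target of \eqref{eq:V}. Inverting \eqref{eq:V} and projecting to $\ku^t$ yields $N_0$. Every step is natural in automorphisms of $\ku$ over $\Z_2$, so $N_0$ and the homotopy $\varphi N_0\simeq N_{T_1}$ are $\gamma$-equivariant.
\end{proof}

\subsection{Trivialising the Frobenius on $j$}

Put $W:=T_\infty^t$, so that $\ov W=\ov T_\infty^{\,t}$. The map $\ku\to T_\infty$ makes $W$ a $\ku^t$-algebra. On connective covers, $\ku^t\to W$ is the composite $T_1\to T_\infty\xrightarrow{\varphi}T_\infty'$. By Lemma \ref{lem:tower} we therefore have
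\begin{equation}\label{eq:W}
W\simeq\ku^t\otimes_{\Sph_q}\Sph[q^\Q]\,.
\end{equation}
Consider the maps
\[
\nu\colon\ku\overset{N}{\to}\ku^t\to W\,,\qquad\ov\nu\colon\Z_p\overset{N}{\to}\Z_p^t\to\ov W\,,\qquad\iota\colon\Z_p\to\Oo_\infty\to T_\infty\overset{\varphi}{\to}W\,,
\]
and let $\ov\iota\colon\Z_p\to\ov W$ be induced by $\iota$. By naturality of $N$, the image of $\nu|_j$ in $\ov W$ is $\ov\nu\circ\varepsilon$.

\begin{thm}\label{thm:frob}
There are $\gamma$-equivariant homotopies of ring maps
\[
H\colon\nu|_j\simeq\iota\circ\varepsilon\qquad\text{and}\qquad h\colon\ov\nu\simeq\ov\iota\,,
\]
together with a $\gamma$-equivariant identification of the image of $H$ in $\ov W$ with $h\circ\varepsilon$.
\end{thm}

\begin{proof}
Take $G=S^1$. By \eqref{eq:E} and Lemma \ref{lem:tower}(c), there is a unique cyclotomic map $f\colon\THH(\Z_p)\to T_\infty$. By Proposition \ref{prop:lift}, it lifts to $T_1$.

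Consider the equivariant map $N\circ f\colon\THH(\Z_p)\to p^*W$. Since $f$ is cyclotomic, its restriction to $\Z_p$ is $\varphi\circ f|_{\Z_p}=\iota$, and this lifts to $\ku^t$. As $\THH(\Z_p)$ is free on $\Z_p$, the map $N\circ f$ itself lifts to an equivariant map $\THH(\Z_p)\to p^*\ku^t$. The target has trivial action by \eqref{eq:triv}. So the lift factors through the coinvariants $\Z_p$, by a constant map. We obtain a homotopy
\[
\eta\colon N\circ f\simeq\bigl(\THH(\Z_p)\to\Z_p\overset{\iota}{\to}W\bigr)\,.
\]
Let $c\colon j\to\THH(\Z_p)$ be the map from Lemma \ref{lem:K}. By the same lemma, $f\circ c$ agrees with $j\to\ku\to T_\infty$. Hence $N\circ f\circ c\simeq\nu|_j$, and we put $H:=\eta\circ c$.

Now project to $\ov W$. Lemma \ref{lem:modbeta}(b) gives a homotopy $\ov\eta$ from $N_{\ov T_\infty}$ to $\ov T_\infty\to\Oo_\infty\xrightarrow{g}\ov W$, with $g$ constant. The map $p^*\ku^t\to p^*\ov W$ is constant by \ref{par:instances}. So the image of $\eta$ and the restriction of $\ov\eta$ along $\THH(\Z_p)\to\ov T_\infty$ are two factorisations of the same equivariant map $\THH(\Z_p)\to p^*\ov W$ through a constant map on $\Z_p$. The space of such factorisations is contractible, so they agree. In particular $g|_{\Z_p}\simeq\ov\iota$.

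It follows that the image of $H$ is the restriction of $\ov\eta$ along $j\to\ov T_\infty$. This map is $e\circ\varepsilon$, so we may take $h:=\ov\eta\circ e$. The only further homotopies involved are between maps into the static ring $\Oo_\infty$, and those are unique.
\end{proof}

\section{The even filtration via test modules}\label{sec:even}

The constructions of this section make sense for spectra, for $p$-complete spectra, and for profinitely complete spectra. In the last two settings, modules are required to be complete and all colimits are completed. The definition below is a module version of the one in \cite{HRW}, and it is close in spirit to the even envelopes of \cite{Pst}.

\begin{numpar}{Test modules.}
Let $A$ be an $\E_1$-algebra over an even $\E_\infty$-ring $K$, both with $S^1$-action. Let $\Ee(A)$ be the $\infty$-category of maps $A\to M$ of equivariant left $A$-modules such that $M^{hS^1}$ is even. We put
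\[
\fil^\star_{\ev,hS^1}A^{hS^1}:=\lim_{M\in\Ee(A)}\tau_{\geq2\star}(M^{hS^1})\,.
\]
In the cases we use, the next lemma shows that this limit exists.

Let $P=\Z[x_i\mid i\in I]$ and $\Sph_P=\Sph[x_i\mid i\in I]$. Given an equivariant $\E_1$-map $\THH(\Sph_P)\to A$, let $A^\bullet$ be the base change to $A$ of the \v Cech nerve of $\THH(\Sph_P)\to\Sph_P$.
\end{numpar}

\begin{lem}\label{lem:res}
If every $A^n$ lies in a full subcategory $\Ee'\subseteq\Ee(A)$, then limits over $\Ee'$ can be computed after restriction along $A^\bullet\colon\Delta\to\Ee'$.
\end{lem}

\begin{proof}
Let $M\in\Ee'$. We must show that the simplicial space $\Map_{\Ee'}(A^\bullet,M)$ has contractible realisation. By \cite[Lemma 6.5.3.11]{HTT}, it suffices to show that its matching maps are surjective on $\pi_0$.

Let $Q$ be the cofibre of $\THH(\Sph_P)\to\Sph_P$, and put $X:=A\otimes_{\THH(\Sph_P)}Q^{\otimes(n+1)}$, where the tensor power is also taken over $\THH(\Sph_P)$. The obstruction to surjectivity of the $n$-th matching map lies in $\pi_{-1}$ of the spectrum of equivariant $A$-linear maps $X\to M$. We show that this spectrum is even.

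Give each $x_i$ weight $1$. Filtering $Q^{\otimes(n+1)}$ by the weight of generators gives an exhaustive equivariant filtration of $X$ with graded pieces $A\otimes V_k$. Here $V_k$ is the weight $k$ part of $\Sph\otimes_{\THH(\Sph_P)}Q^{\otimes(n+1)}$. The homology of $\Sph\otimes_{\THH(\Sph_P)}\Sph_P$ is $\HH_*(\Z/P)$, a divided power algebra on classes of degree $2$ and weight $1$. So the underlying spectrum of $V_k$ is a sum of $2k$-spheres.

Since $K\otimes V_k$ is even, its generators lift to homotopy fixed points. Hence $A\otimes V_k$ is equivariantly a sum of copies of $\Sigma^{2k}A$. The mapping spectrum is thus the limit of a tower whose layers are products of copies of $\Sigma^{-2k}M^{hS^1}$, and so it is even.
\end{proof}

\begin{numpar}{The filtration on $\TC^-(\ku_R/\ku)$.}\label{par:F}
Let $R$ be quasi-syntomic, and let $\ku_R$ be a connective $\E_2$-$\ku$-algebra with $\ku_R/\beta\simeq R$. Put $A:=\THH(\ku_R/\ku)$ and choose a surjection $P\to R$. The $\E_2$-ring $\Sph_P$ has an even cell structure \cite[Lemma B.1]{W1} and $\ku_R$ is even. So the surjection lifts to an $\E_2$-map $\Sph_P\to\ku_R$.

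We have $A^n/\beta\simeq\HH(R/P^{\otimes(n+1)})$. The shifted cotangent complex $\Sigma^{-1}L_{R/P^{\otimes(n+1)}}$ is a flat $R$-module. So $A^n/\beta$ is even, with homotopy groups flat over $R$. Since $R$ has bounded torsion, it stays even after $p$-adic or profinite completion. Thus $A^n$ lies in the full subcategory $\Ee^+(A)\subseteq\Ee(A)$ of connective $M$ for which $M/\beta$ is even. Such an $M$ is itself even, and Lemma \ref{lem:res} gives
\[
\fil^\star_{\ev,hS^1}\TC^-(\ku_R/\ku)\simeq\lim_\Delta\tau_{\geq2\star}\bigl((A^\bullet)^{hS^1}\bigr)\,.
\]
For spherical lifts, this resolution also computes the filtration of \cite{W1}; see Proposition 3.11, Corollary 3.16 and the proof of Lemma 4.24 there. So the two definitions agree.

For a connective even spectrum $M$ with $S^1$-action which is a module over $\ku$ or $\Z$, let $F^\star(M)$ be the complete filtration on $\pi_0M^{tS^1}$ by the subgroups $t^n\pi_{2n}M^{hS^1}$. Its graded pieces are the groups $\pi_{2n}M$. Then
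\[
F:=\lim_{M\in\Ee^+(A)}F^\star(M)\simeq\Sigma^{-2*}\gr^*_{\ev,hS^1}\TC^-(\ku_R/\ku)
\]
is a complete filtered module over $(q-1)^\star\Z\qp$. Let $F_p$ and $\widehat F$ denote the analogous objects in the $p$-complete and the profinite setting. The resolution shows that they are the corresponding completions of $F$.
\end{numpar}

\begin{numpar}{The commutative cases.}\label{par:comm}
Suppose $A$ is an $\E_\infty$-ring. Then even equivariant $\E_\infty$-$A$-algebras belong to $\Ee(A)$, and so our filtration maps naturally to that of \cite{HRW}. This map is an equivalence in the following two cases, since both filtrations are computed by $A^\bullet$ (compare \cite[Corollaries 3.21 and 3.23]{W1}).
\begin{enumerate}
\item For $A=\HH(R)$, let $\Ee^+(A)$ consist of the connective even modules. By \cite{Ant} and \cite[Theorem 5.0.2]{HRW}, we have $\lim_{\Ee^+(A)}F^\star(M)\simeq\fil^\star_\Hdg\hdR_R$.
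\item Work $p$-completely. Put $K_q:=\THH(\Oo_1/\Sph_q)$, so that $\pi_*K_q=\Oo_1[u]$, and put
\[
\mathcal S(R):=\THH(R)\otimes_{\THH(\Z_p)}K_q[u^{-1}]\,.
\]
The terms of the resolution are even, by the argument of \ref{par:F} applied modulo $u$ before $u$ is inverted. By \cite[A.3--A.6]{W1} and \cite[Theorem 16.18]{BS}, there is a natural multiplicative equivalence
\[
\lim_{M\in\Ee(\mathcal S(R))}\pi_0M^{hS^1}\simeq(\qdR_R)^\wedge_p\,,
\]
under which $\gamma$ acts by $q\mapsto q^{r_p}$. (The base ring there is $\Sph\qp$, which gives the same $p$-completed $\THH$ as $\Sph_q$.)
\end{enumerate}
In the $p$-complete setting, both statements hold for all $p$-quasi-syntomic rings in the sense of \cite{BMS}.

In the situation of \ref{par:F}, the functor $M\mapsto M/\beta$ takes $\Ee^+(A)$ to $\Ee^+(\HH(R))$. It preserves the resolutions, and $F^\star(M)/\beta=F^\star(M/\beta)$. Hence
\begin{equation}\label{eq:Fbar}
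F/\beta\simeq\fil^\star_\Hdg\hdR_R\,.
\end{equation}
\end{numpar}

\section{$q$-de Rham cohomology and $\TC^-$ over $\ku$}\label{sec:comp}

Let $R$, $j_R$ and $\ku_R$ be as in Theorem \ref{thm:A}, and put $A:=\THH(\ku_R/\ku)$.

\subsection{The $p$-complete comparison}

In this subsection everything is $p$-completed, and $p=2$ is allowed. The operation $\gamma$ is $j$-linear, so it acts on $A$ and on $F_p$. Its action on $F_p/\beta$ is trivial.

For an equivariant $\ku$-module $M$, put $M_W:=M^t\otimes_{\ku^t}W$. Projection from $\Sph[q^\Q]$ onto the summand $\Sph_q$ gives, via \eqref{eq:W}, a $\ku^t$-linear retraction
\[
\rho\colon M_W\longrightarrow M^t\,.
\]
It is equivariant for both $S^1$ and $\gamma$.

\begin{lem}\label{lem:even}
If $M$ lies in $\Ee^+(A)$ or in $\Ee^+(\HH(R))$, then $(M_W)^{hS^1}$ is even.
\end{lem}

\begin{proof}
By \eqref{eq:W}, $M_W$ is a direct sum of copies of $M^t$. We have $(M^t)^{hS^1}\simeq M^{tS^1}$ by \cite[Lemma II.4.2]{NS}, and the orientation for the residual action is $\Phi_p(q)t$. So $(M_W)^{hS^1}$ is the $(p,q-1)$-completion of a direct sum of copies of $M^{tS^1}$.

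A direct sum of derived $p$-complete abelian groups has static $p$-completion, because its Tate module embeds into that of the product. This settles the second case, where $q=1$. It also shows that in the first case the reduction modulo $q-1$ is even, which suffices by $(q-1)$-completeness.
\end{proof}

\begin{numpar}{The comparison map.}\label{par:psi}
The cyclotomic Frobenius gives an equivariant $\E_1$-map
\[
\THH(j_R)\longrightarrow\THH(j_R)^t\longrightarrow A^t\longrightarrow A_W\,.
\]
It is linear over the equivariant map $\THH(j)\to W$ that extends $\nu|_j$. The homotopy $H$ of Theorem \ref{thm:frob} identifies this map with $\THH(j)\to\THH(\Z_p)\to W$, where the second arrow extends $\iota$. Since $\THH(j_R)\otimes_{\THH(j)}\THH(\Z_p)\simeq\THH(R)$, we obtain an equivariant map of $\E_1$-$W$-algebras
\[
\THH(R)\otimes_{\THH(\Z_p)}W\longrightarrow A_W\,.
\]
The map $\Sph_q\to T_\infty$ is cyclotomic and $N=\varphi$ on $\Sph_q$, so it factors through $E(T_\infty)=\Oo_\infty$. Hence $\Oo_1\to T_\infty$ is a map of $\Sph_q$-algebras, and it extends to an equivariant map $K_q\to T_\infty$. By Lemma \ref{lem:tower}(c) and \cite[\S11.1]{BMS}, this exhibits $T_\infty$ as $K_q\otimes_{\Sph_q}\Sph[q^\Q]$. So $u$ becomes a unit in $W$. Altogether we get a map of $\E_1$-algebras
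\[
\Psi\colon\mathcal S(R)\longrightarrow A_W\,,
\]
which is equivariant for $S^1$ and $\gamma$.

By Lemma \ref{lem:even}, restriction along $\Psi$ makes $M\mapsto M_W$ a functor $\Ee^+(A)\to\Ee(\mathcal S(R))$. Using \ref{par:comm}(b), we define a $\gamma$-equivariant $\Z_p\qp$-linear map
\[
\psi\colon\qdR_R\longrightarrow\lim_{M\in\Ee^+(A)}\pi_0(M_W)^{hS^1}\overset{\rho}{\longrightarrow}\lim_{M\in\Ee^+(A)}\pi_0M^{tS^1}=F_p^0\,.
\]
\end{numpar}

\begin{lem}\label{lem:rigid}
Modulo $q-1$, the map $\psi$ is $\gamma$-equivariantly homotopic to the Hodge completion map $\dR_R\to\hdR_R$.
\end{lem}

\begin{proof}
Let $S$ be any $p$-quasi-syntomic ring. Repeat \ref{par:psi} with $\Z$, $S$, $\ov W$ and $h$ in place of $j$, $j_R$, $W$ and $H$. This gives an $\E_\infty$-map $\ov\Psi_S\colon\mathcal S(S)\to\HH(S)_W$, and then $\Z_p\qp$-linear maps
\[
\qdR_S\overset{\chi_S}{\longrightarrow}\lim_{M\in\Ee^+(\HH(S))}\pi_0(M_W)^{hS^1}\overset{\rho}{\longrightarrow}\hdR_S\,.
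\]
They are natural in $S$, and no lift of $S$ is involved. By the last assertion of Theorem \ref{thm:frob}, the composite of $\Psi$ with $A_W\to\HH(R)_W$ is $\ov\Psi_R$. So the composite of $\psi$ with $F_p^0\to\hdR_R$ is $\rho\chi_R$. It remains to identify $\rho\chi$ with the canonical transformation $\qdR\to\dR\to\hdR$.

The source is left Kan extended from polynomial rings, so we may restrict to $p$-torsion free $S$. The target is a quasi-syntomic sheaf, so we may further assume that $S/p$ is semiperfect \cite[\S4]{BMS}. Then $\mathcal S(S)$ and $\HH(S)$ are even, and all terms are static. Thus there are no coherences to check. The map $\chi_S$ kills $q-1$, and so it is a ring homomorphism
\[
\chi_S\colon\dR_S\longrightarrow\hdR_S[C]^\wedge_p\,,\qquad C=\Q/\Z_{(p)}\,.
\]
We claim that it is the Hodge completion map followed by the inclusion. Since $\rho$ takes the coefficient of the identity of $C$, this will finish the proof.

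First let $S=\mathrm W(k)$ for a perfect $\F_p$-algebra $k$, so that $\dR_S=\hdR_S=S$. The map $S\to\pi_0\mathcal S(S)=\qdR_S/\Phi_p(q)$ is the Hodge--Tate structure map. Its reduction $S\to\dR_S/p=k$ is $s\mapsto s^p$. Its composite with $\ov\Psi_S$ is given by the Tate-valued Frobenius $S\to\pi_0S^t=k$, which is also $s\mapsto s^p$. As $k$ is perfect, $\chi_S$ agrees with the inclusion modulo $p$. A ring map from $\mathrm W(k)$ to a $p$-complete ring is determined by its reduction modulo $p$, so the claim holds.

In general, $\dR_S$ is the $p$-completed divided power envelope of $\mathrm W(S^\flat)\to S$ \cite[\S8.2]{BMS}. By naturality and the first case, $\chi_S$ is a map of $\mathrm W(S^\flat)$-algebras. Its target is $p$-complete and $p$-torsion free, and so there is at most one such map.
\end{proof}

\begin{thm}\label{thm:local}
For every prime $p$, the filtration $G_p:=\qdR_R\times_{F_p^0}F_p$ on the $p$-completed $q$-de Rham complex has completion $F_p$. It carries a semilinear action of $\gamma$. There is a $\gamma$-equivariant equivalence $G_p/\beta\simeq\fil^\star_\Hdg\dR_R$, for the trivial action on the target, which is the standard one in degree $0$.
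\end{thm}

\begin{proof}
In the pullback, $\qdR_R$ and $F_p^0$ carry constant filtrations. So $G_p\to F_p$ is an equivalence on graded pieces, and $F_p$ is complete. By \eqref{eq:Fbar} and Lemma \ref{lem:rigid},
\[
G_p/\beta\simeq\dR_R\times_{\hdR_R}\fil^\star_\Hdg\hdR_R\simeq\fil^\star_\Hdg\dR_R\,.\qedhere
\]
\end{proof}

\subsection{The global case}

We no longer complete implicitly. Put $r:=(r_p)_p\in\widehat\Z^\times$, and let $\gamma$ denote the product of the operations for all $p$. Let $\Lambda$ be $\widehat\Z\otimes\Q$ or $\Q_p$. For $i\geq1$, the element $r^i-1$ is a unit in $\Lambda$. Indeed, its components are nonzero, and they are $p$-adic units once $p>i+1$.

\begin{lem}\label{lem:split}
Let $X$ be a $\beta$-complete filtered module over $(q-1)^\star\Lambda\qp$ with a semilinear action of $\gamma$, together with a trivialisation of this action on $\ov X=X/\beta$. Then every map into $\ov X$ has a contractible space of $\gamma$-invariant lifts to $X$. The lift of the identity induces a natural equivalence $\ov X\qp\simeq X$.
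\end{lem}

\begin{proof}
The $i$-th graded piece of the $\beta$-adic filtration of $X$ is a shift of $\ov X$, on which $\gamma$ acts by $r^i$. For $i\geq1$ its homotopy fixed points vanish. So $X^{h\gamma}\to\ov X^{h\gamma}$ is an equivalence, which is the first assertion. The second can be checked modulo $\beta$.
\end{proof}

\begin{thm}\label{thm:global}
Let $R$ be quasi-syntomic with a connective $\E_2$-lift $j_R$ to $j$. Then $F=\Sigma^{-2*}\gr^*_{\ev,hS^1}\TC^-(\ku_R/\ku)$ is the completion of a $q$-Hodge filtration on $\qdR_R$.
\end{thm}

\begin{proof}
\emph{Step 1: The $q$-Hodge filtration.} Put $H:=\fil^\star_\Hdg\dR_R$, and let $\widehat H$ be its profinite completion. Let $\widehat G:=\prod_pG_p$. By Theorem \ref{thm:local} we have $\widehat G/\beta\simeq\widehat H$, with trivial action of $\gamma$. Lemma \ref{lem:split} gives $(\widehat G\otimes\Q)^\wedge_\beta\simeq(\widehat H\otimes\Q)\qp$. Define
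\[
G:=\widehat G\times_{(\widehat H\otimes\Q)\qp}(H\otimes\Q)\qp\,.
\]
The global complex $\qdR_R$ is defined by the same pullback in filtration degree $0$, using the standard rationalisation map \cite[Construction A.14]{W2}. That map is $\gamma$-equivariant and lifts the canonical map modulo $q-1$; see \cite[4.25 and the proof of Lemma 4.29]{W1}. By Lemma \ref{lem:split} it agrees with ours. Hence $G^0\simeq\qdR_R$.

Modulo $\beta$, the pullback is the arithmetic fracture square of $H$, and so $G/\beta\simeq H$. The two projections induce equivalences
\[
(G\otimes\Q)^\wedge_\beta\simeq(H\otimes\Q)\qp\qquad\text{and}\qquad(G^\wedge_p[1/p])^\wedge_\beta\simeq H^\wedge_p[1/p]\qp\,,
\]
as one checks modulo $\beta$. All three identifications come from the defining square, its reduction modulo $\beta$, and its projection to the factor at $p$. So they are coherently compatible, and in degree $0$ they form the standard diagram. Thus $G$ is a $q$-Hodge filtration.

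\emph{Step 2: The rational part of $F$.} Let $(-)^c$ denote completion of a filtration. Since $F$ is complete with profinite completion $\widehat F=\prod_pF_p$, we have
\begin{equation}\label{eq:frac}
F\simeq\widehat F\times_{(\widehat F\otimes\Q)^c}(F\otimes\Q)^c\,.
\end{equation}
By Lemma \ref{lem:res}, $(F\otimes\Q)^c$ is the limit of $F^\star(M\otimes\Q)$ over $M\in\Ee^+(A)$. The same holds for $(\widehat F\otimes\Q)^c$ and $\Ee^+(\widehat A)$, where $\widehat A$ is the profinite completion of $A$.

Since $j\otimes\Q=\Q$, we have $\THH(j_R/j)\otimes\Q\simeq\HH(R\otimes\Q)$. This gives equivariant $\E_1$-maps
\[
\HH(R\otimes\Q)\longrightarrow A\otimes\Q\longrightarrow\widehat A\otimes\Q\,.
\]
The first is a section of reduction modulo $\beta$. The composite is $\gamma$-invariant, because $\gamma$ is $j$-linear. Restricting test modules along these maps, and using \ref{par:comm}(a), we get
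\[
H\otimes\Q\longrightarrow(F\otimes\Q)^c\longrightarrow(\widehat F\otimes\Q)^c\,.
\]
The first arrow lifts the completion map $H\otimes\Q\to(H\otimes\Q)^c$. The composite is a $\gamma$-invariant lift of the canonical map $H\otimes\Q\to(\widehat H\otimes\Q)^c$.

\emph{Step 3: The comparison.} There is a second $\gamma$-invariant lift of the same map, namely
\[
H\otimes\Q\longrightarrow(\widehat H\otimes\Q)\qp\simeq(\widehat G\otimes\Q)^\wedge_\beta\longrightarrow(\widehat F\otimes\Q)^c\,.
\]
By Lemma \ref{lem:split}, the two lifts agree. So the square defining $G$ maps to the square \eqref{eq:frac}, and we obtain a map $G\to F$. Modulo $\beta$ it is the completion map $H\to H^c$. Hence it is an equivalence on graded pieces, and $F$ is the completion of $G$.
\end{proof}

\section{Lifts to $\ku$ are not enough}\label{sec:counter}

Put $k:=\Q[\beta^{\pm1}]$, so that $\tau_{\geq0}k\simeq\ku\otimes\Q$ and $k$-linear categories are $2$-periodic dg categories over $\Q$.

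\begin{numpar}{Matrix factorisations.}\label{par:MF}
Let $\mathrm{MF}(w)$ denote the compactly generated $k$-linear category of matrix factorisations of a polynomial $w$ whose only critical point is the origin. We use the following results of Dyckerhoff \cite[Theorem 4.1, \S4 and \S6]{Dyc}.
\begin{enumerate}
\item The stabilisation of the residue field is a compact generator of $\mathrm{MF}(w)$.
\item The continuous $k$-linear endofunctors of $\mathrm{MF}(w(x))$ form the category $\mathrm{MF}(w(y)-w(x))$. The identity corresponds to the stabilisation $\Delta$ of the diagonal.
\item The Hochschild cohomology of $\mathrm{MF}(w)$ over $k$ is the Jacobian algebra of $w$ tensored with $k$. The Hochschild homology is a shift of it, and in particular has finite rank over $k$.
\end{enumerate}
Take $w=x^3$, and let $Z$ be the endomorphism algebra of the identity functor of $\mathrm{MF}(x^3)$. It is an $\E_2$-$k$-algebra with $\pi_*Z=k[x]/(x^2)$. So $B:=\tau_{\geq0}Z$ is a connective $\E_2$-$\ku$-algebra lifting the quasi-syntomic ring $R:=\Q[x]/(x^2)$.
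\end{numpar}

\begin{thm}\label{thm:counter}
The filtered module $F=\Sigma^{-2*}\gr^*_{\ev,hS^1}\TC^-(B/\ku)$ is not the completion of any $q$-Hodge filtration on $\qdR_R$.
\end{thm}

\begin{proof}
Let $A:=\THH(B/\ku)$, so that $A[\beta^{-1}]\simeq\HH(Z/k)$. By \ref{par:MF}(b), $Z$ is the endomorphism algebra of the compact object $\Delta\in\mathrm{MF}(y^3-x^3)$. This object is the stabilisation of $\Q[x,y]/(x-y)$. The cone of $x\colon\Delta\to\Delta$ is therefore the stabilisation of the residue field, and $\Delta$ is a generator by \ref{par:MF}(a). By Morita invariance and \ref{par:MF}(c), $\pi_*A[\beta^{-1}]$ has finite rank over $k$.

Suppose that $F$ is the completion of a $q$-Hodge filtration. As $R$ is a $\Q$-algebra, that filtration is the combined Hodge and $(q-1)$-adic one. So there is an equivalence of graded $\Q[\beta]$-modules
\begin{equation}\label{eq:gr}
\gr^*F\simeq\bigoplus_{a\geq0}\Bigl(\Sigma^{-a}{\textstyle\bigwedge^a}L_{R/\Q}\Bigr)[\beta]\,.
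\end{equation}
For $a\geq1$, the complex $\Sigma^{-a}\bigwedge^aL_{R/\Q}$ is $R\xrightarrow{2x}R$ in cohomological degrees $0$ and $1$. Its $H^0$ is nonzero.

The resolution of \ref{par:F} satisfies $A\simeq\lim_\Delta A^\bullet$, because the cofibre of $\THH(\Sph_P)\to\Sph_P$ is $2$-connective. So there is a convergent $\beta$-linear spectral sequence
\[
H^s(\gr^nF)=H^s(\pi_{2n}A^\bullet)\Longrightarrow\pi_{2n-s}A\,.
\]
By \eqref{eq:gr} it is concentrated in $s\in\{0,1\}$, and so it degenerates. Hence $\pi_{2*}A\cong H^0(\gr^*F)$ is a free $\Q[\beta]$-module of infinite rank. This contradicts the first paragraph.
\end{proof}

\end{document}
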